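\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\DPR}{\mathrm{DPR}}
\newcommand{\PP}{\mathrm{PP}}
\newcommand{\inv}{\mathrm{inv}}
\renewcommand{\phi}{\varphi}

\title[A short proof of a decidability criterion]{A short proof of the decidability criterion for modules over Pr\"ufer domains with dense value groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the criterion, due to Gregory, L'Innocente and Toffalori and completed by Gregory, for an effectively given Pr\"ufer domain with dense value groups to have a decidable theory of modules. The main step replaces an arbitrary uniserial module by one built from two localizations of the ring.
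\end{abstract}

\maketitle

\section{Introduction}

The question of which Pr\"ufer domains have a decidable theory of modules has been answered in stages. Puninski, Puninskaya and Toffalori \cite{PPT} dealt with valuation domains whose value group is dense and archimedean, and Gregory \cite{Gre15} with all valuation domains. Gregory, L'Innocente, Puninski and Toffalori \cite{GLPT} then treated Pr\"ufer domains with infinite residue fields. Gregory, L'Innocente and Toffalori \cite{GLT} allowed finite residue fields, provided that the value group at every maximal ideal is dense. They found a sufficient condition for decidability and showed that it is necessary over B\'ezout domains. Later Gregory \cite{Gre23} extended their equivalence to Pr\"ufer domains with dense value groups, and in the same paper solved the general problem.

This note gives a short proof of the criterion for dense value groups, in its final form.

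The proof in \cite{GLT} has three layers. A sequence of syntactic reductions brings all pp-pairs into two special shapes. A study of minimal pairs then supports an induction which removes the finite invariants one prime number at a time. What remains is a question about inclusions between open sets of the Ziegler spectrum, answered by the algorithm of \cite{GLPT}. The extension in \cite{Gre23} builds on that proof. We need none of the three layers. From the model theory of modules we use only the Baur--Monk theorem, the usual normal form for pp-formulae, and Ziegler's classical reduction to uniserial modules.

Write $T_R$ for the theory of $R$-modules and $\N$ for the set of positive integers. The criterion involves the following sets, where $l\in\N$.
\begin{itemize}
\item A tuple $(a,b_1,\dots,b_l,c,d_1,\dots,d_l)$ of elements of $R$ lies \emph{outside} $\DPR_l(R)$ exactly when there are prime ideals $\fp,\fq$ with
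\[\fp+\fq\neq R,\qquad a\notin\fp,\quad b_1,\dots,b_l\in\fp,\qquad c\notin\fq,\quad d_1,\dots,d_l\in\fq.\]
These sets come from \cite{GLPT}.
\item A tuple $(p,n,b_1,\dots,b_l,a)$, with $p$ a prime number, $n\in\N$ and $b_j,a\in R$, lies in $\PP_l(R)$ exactly when there are maximal ideals $\fm_1,\dots,\fm_s$, not necessarily distinct, each containing every $b_j$ and omitting $a$, such that $\prod_i|R/\fm_i|=p^n$. These sets come from \cite{GLT}, following Point and Prest \cite{PP}. In \cite{GLT} the repetitions are expressed by writing $n$ as a non-negative integer combination of the numbers $\log_p|R/\fm_i|$.
\end{itemize}
Put $\DPR(R)=\DPR_1(R)$ and $\PP(R)=\PP_1(R)$. Let $\DPR^\star(R)$ and $\PP^\star(R)$ be the respective unions over all $l$.

\medskip\noindent
{\bfseries Theorem \ref{main}.} \textit{Let $R$ be an effectively given Pr\"ufer domain such that $R_\fm$ has dense value group for every maximal ideal $\fm$. The following are equivalent:
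\begin{enumerate}
\item $T_R$ is decidable;
\item $\DPR^\star(R)$ and $\PP^\star(R)$ are recursive;
\item $\DPR(R)$ and $\PP(R)$ are recursive.
\end{enumerate}}

\medskip
The implication $(2)\Rightarrow(1)$ is \cite[Theorem 6.1]{GLT}. The equivalence of (1) and (3) is \cite[Theorem 6.2]{GLT} for B\'ezout domains and is due to Gregory \cite{Gre23} in general.

Here is the idea. Since $T_R$ is recursively enumerable, it suffices to enumerate the satisfiable sentences. For this we need only list a large enough supply of modules whose invariants we can compute. Consider a uniserial module $I/J$, with $I$ and $J$ inside the field of fractions. Whether a pp-pair is open on $I/J$ depends only on the inclusions among finitely many multiples of $I$ and $J$. The key step, Lemma \ref{approx}, shows that these inclusions survive when $(I,J)$ is replaced by a suitable $(R_\fq,tR_\fp)$. The set $\DPR(R)$ lets us list the inclusions that occur for such $(R_\fq,tR_\fp)$. By density, finite invariants greater than $1$ arise only in two explicit families of uniserial modules, and $\PP(R)$ takes care of those.

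Several ingredients are borrowed. Proving decidability by listing modules together with their invariants goes back at least to Ziegler \cite{Zi}. Attaching two prime ideals to a module, and comparing scalars by divisibility in the corresponding localizations, is central to \cite{Gre15} and \cite{GLPT}. The two exceptional families were identified in \cite[\S7]{PPT}, and their treatment through Boolean conditions on a maximal ideal follows \cite[\S5]{GLT}. We prove everything we need about these ingredients.

Section \ref{prel} collects the background. Section \ref{recur} proves $(1)\Rightarrow(2)$ and describes the sets of primes that will occur. Section \ref{order} contains the key step, \S\ref{prep} lists the invariants, and \S\ref{final} finishes the proof. For the model theory of modules see \cite{Pr}, and for Pr\"ufer domains see \cite{FS}.

\section{Preliminaries}\label{prel}

Throughout, $R$ is a Pr\"ufer domain with field of fractions $K$, and $K^\times=K\setminus\{0\}$. For each maximal ideal $\fm$ the ring $R_\fm$ is a valuation domain. Hence the $R_\fm$-submodules of $K$ form a chain, and every ring between $R_\fm$ and $K$ is $R_\fp$ for some prime $\fp\subseteq\fm$. An ordered group is \emph{dense} if there is an element strictly between any two distinct elements.

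We always assume that $R$ is \emph{effectively given}: its elements are enumerated so that equality, addition, multiplication and divisibility are computable. We shall not use the last of these. Elements of $K$ are represented by fractions, so the field operations of $K$ are computable. The axioms for $R$-modules form a recursive set, so $T_R$ is recursively enumerable.

We use Tuganbaev's identities \cite{Tu} in the following form.

\begin{fact}\label{tug}
Given $r,s\in K$, one can compute $\alpha,\beta,\gamma\in R$ with
\[r\alpha=s\gamma,\qquad s(1-\alpha)=r\beta.\]
\end{fact}

Indeed, unless $r=s=0$, the fractional ideal $rR+sR$ is invertible. Write $1=xr+ys$ with $x,y$ in its inverse, and take $\alpha=ys$, $\beta=xs$, $\gamma=yr$. So a solution always exists, and a search finds one.

A \emph{pp-pair} $\phi/\psi$ consists of two pp-formulae in one free variable. For a module $M$ we write $\phi/\psi(M)$ for $\phi(M)/(\phi(M)\cap\psi(M))$. Its size $|\phi/\psi(M)|\in\N\cup\{\infty\}$ is an \emph{invariant} of $M$, and invariants multiply over direct sums. Write $c\mid xd$ for $\exists y\,(yc=xd)$. Call a pp-pair \emph{normal} if both of its formulae are finite conjunctions of formulae $c\mid xd$ with $c,d\in R$ and $d\neq0$.

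\begin{fact}\label{bm}
Every sentence is equivalent modulo $T_R$ to a Boolean combination of sentences $|\phi/\psi|\geq n$, where $n\in\N$ and $\phi/\psi$ is normal.
\end{fact}

Without the word ``normal'' this is the Baur--Monk theorem \cite[2.15]{Pr}. Over a Pr\"ufer domain every pp-formula in one variable is equivalent to a finite conjunction of formulae $c\mid xd$ \cite[Fact 2.2]{PT}, and a conjunct with $d=0$ may be replaced by $1\mid x$.

A \emph{standard uniserial} module is an $R$-module $I/J$, where $J\subsetneq I$ are $R_\fm$-submodules of $K$ for some maximal ideal $\fm$.

\begin{fact}\label{zie}
Every $R$-module is elementarily equivalent to a direct sum of standard uniserial modules.
\end{fact}

This combines the following classical results. Any module is elementarily equivalent to a direct sum of indecomposable pure injective modules \cite[4.36]{Pr}. Each summand has a local endomorphism ring, and so is an indecomposable pure injective module over some $R_\fm$. Over a valuation domain such a module is the pure injective hull of some $I/J$, by a theorem of Ziegler \cite{Zi} (see \cite{MM} for an algebraic proof). Finally, a module is elementarily equivalent to its pure injective hull \cite[2.27]{Pr}, and direct sums respect elementary equivalence. These results are also recalled in \cite[\S2]{Gre23}.

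\section{Recursive sets}\label{recur}

Density is not needed in this section or the next. In the following theorem the assertion about $\PP^\star(R)$ is \cite[Theorem 3.2]{GLT}, and we use the same test sentences. For the other assertion compare \cite[6.4]{GLPT} and \cite[\S3]{Gre23}.

\begin{theorem}\label{nec}
If $T_R$ is decidable, then $\DPR^\star(R)$ and $\PP^\star(R)$ are recursive.
\end{theorem}

\begin{proof}
We reduce each membership question to the satisfiability of a sentence which can be computed from the tuple.

First, $(p,n,b_1,\dots,b_l,a)\in\PP_l(R)$ if and only if there is a module of size $p^n$ which is killed by every $b_j$ and on which $a$ acts injectively. Given the ideals $\fm_i$, take $\bigoplus_iR/\fm_i$. Conversely, let $R/\fm_1,\dots,R/\fm_s$ be the composition factors of such a module. Their sizes multiply to $p^n$, and each is killed by every $b_j$. By finiteness $a$ acts bijectively on every submodule, hence surjectively on each $R/\fm_i$. So $a\notin\fm_i$.

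Second, $(a,b_1,\dots,b_l,c,d_1,\dots,d_l)\notin\DPR_l(R)$ if and only if some module $M$ satisfies:
\begin{quote}
$a$ acts injectively, $c$ acts surjectively, and some element outside $Md_1+\dots+Md_l$ is killed by every $b_j$.
\end{quote}
Suppose that $\fp,\fq$ are as in the definition of $\DPR_l(R)$. They lie in a common maximal ideal $\fm$. As the $R_\fm$-submodules of $K$ form a chain, we have $\fp R_\fp\subseteq R_\fq$ and $1\notin\fp R_\fp+\fq R_\fq$. So $M=R_\fq/\fp R_\fp$ satisfies the condition, with the coset of $1$ as the required element.

Conversely, if the condition holds in some module, then by Fact \ref{zie} it holds in a direct sum of standard uniserial modules, and hence in one summand $U$. Say $U$ is an $R_\fm$-module. Let $\fp$ be the set of scalars in $R$ acting non-injectively on $U$, and $\fq$ the set of those acting non-surjectively. The kernels of scalars form a chain, as do their images, so $\fp$ and $\fq$ are ideals. They have multiplicatively closed complements and are contained in $\fm$. Thus they are primes with $\fp+\fq\neq R$, and the condition gives $a\notin\fp$, $b_j\in\fp$, $c\notin\fq$ and $d_j\in\fq$ for all $j$.
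\end{proof}

For $a,b\in R$, let $Z(a,b)$ be the set of prime ideals which omit $a$ and contain $b$. For a finite set $G\subseteq K$, the \emph{$G$-table} of a prime ideal $\fp$ is
\[D_G(\fp)=\{(r,s)\in G^2 : r\in sR_\fp\}.\]
The divisibility test in the next proof is that of \cite[Lemma 5.5]{GLPT}.

\begin{lemma}\label{tables}
Given a finite $G\subseteq K$ and $D\subseteq G^2$, one can compute a presentation of $\{\fp: D_G(\fp)=D\}$ as a finite union of sets $Z(a,b)$.
\end{lemma}

\begin{proof}
For $r,s\in R$ and $\alpha,\beta,\gamma$ as in Fact \ref{tug},
\[Z(a,s)\cap Z(a',r)=Z(aa'\alpha,s)\cup Z(aa'(1-\alpha),r).\]
Indeed, every prime omits $\alpha$ or $1-\alpha$. A prime which omits $\alpha$ and contains $s$ also contains $r$, and one which omits $1-\alpha$ and contains $r$ also contains $s$. So finite unions of sets $Z(a,b)$ are effectively closed under intersection.

It remains to treat a single condition $r\in sR_\fp$ or $r\notin sR_\fp$, with $r,s\in K$. If $s=0$, the condition defines the set $Z(1,0)$ of all primes or the empty set $Z(0,0)$. Let $s\neq0$, and again take $\alpha,\beta,\gamma$ from Fact \ref{tug}. If $\alpha\notin\fp$ or $\beta\notin\fp$, the equations give $r\in sR_\fp$. If $\alpha,\beta\in\fp$ and $r\in sR_\fp$, then $s=s\alpha+r\beta\in s\fp R_\fp$, which is impossible. So the two conditions define $Z(\alpha,0)\cup Z(\beta,0)$ and $Z(1,\alpha)\cap Z(1,\beta)$ respectively.
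\end{proof}

\section{Reducing to inclusions between submodules}\label{order}

In this section and the next we are given normal pp-pairs $\phi_k/\psi_k$ for $1\leq k\leq h$. All algorithms are uniform in these data. Put
\[\inv(M)=\bigl(|\phi_k/\psi_k(M)|\bigr)_{1\leq k\leq h}\in(\N\cup\{\infty\})^h.\]
Let $F\subseteq K^\times$ consist of $1$ and the non-zero elements among $1/d$ and $c/d$, where $c\mid xd$ runs over the conjuncts of all the $\phi_k$ and $\psi_k$.

A \emph{term} is a formal symbol $r\mathbf{I}$ or $r\mathbf{J}$ with $r\in F$. If $I,J$ are $R_\fm$-submodules of $K$, the \emph{value} of this term at $(I,J)$ is $rI$ or $rJ$ respectively. The \emph{pattern} of $(I,J)$ is the total preorder on the finite set of terms given by inclusion of values. It records in particular whether $J\subseteq I$. It does not change when $I$ and $J$ are multiplied by the same element of $K^\times$.

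\begin{lemma}\label{terms}
Suppose that $J\subseteq I$. From the pattern of $(I,J)$ one can compute, for each $k$, two terms whose values $X_k\supseteq Y_k$ satisfy
\[\phi_k/\psi_k(I/J)\cong X_k/Y_k.\]
In particular the pattern determines the set of $k$ for which $|\phi_k/\psi_k(I/J)|=1$.
\end{lemma}

\begin{proof}
The preimage in $I$ of the subgroup of $I/J$ defined by $c\mid xd$ is
\[I\cap\bigl(cd^{-1}I+d^{-1}J\bigr),\]
where the first summand may be omitted if $c=0$. So the preimages of the subgroups defined by $\phi_k$ and by $\phi_k\wedge\psi_k$ are built from values of terms by finite sums and intersections. In a chain these operations are maximum and minimum, and can be carried out on the pattern.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{approx}
Let $J\subsetneq I$ be $R_\fm$-submodules of $K$. There are primes $\fp,\fq\subseteq\fm$ and $t\in K$ such that $(R_\fq,tR_\fp)$ has the same pattern as $(I,J)$.
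\end{lemma}

\begin{proof}
For an $R_\fm$-submodule $X$ of $K$, the set $(X:X)=\{r\in K: rX\subseteq X\}$ is a ring between $R_\fm$ and $K$. So $(I:I)=R_\fq$ and $(J:J)=R_\fp$ for some primes $\fp,\fq\subseteq\fm$. Since $I\neq0$, for all $r,s\in K$ we have
\begin{equation}\label{same}
rI\subseteq sI\iff rR_\fq\subseteq sR_\fq .
\end{equation}
If $J=tI$ for some $t\in K$, it follows that $(R_\fq,tR_\fq)$ has the required pattern.

Suppose not. Then $J\neq0$, so the analogue of \eqref{same} holds for $J$ and $R_\fp$. Also $rI\neq sJ$ for all $r,s\in F$. The submodules of $I$ form a chain, so finitely many proper ones cannot cover $I$, and likewise for $J$. We can therefore choose non-zero $x\in I$ and $y\in J$ such that, for all $r,s\in F$,
\[rx\notin sJ\ \text{ if }\ rI\supsetneq sJ,\qquad sy\notin rI\ \text{ if }\ sJ\supsetneq rI.\]
Put $I'=xR_\fq\subseteq I$ and $J'=yR_\fp\subseteq J$. By \eqref{same} and its analogue, the multiples of $I'$ compare with each other as those of $I$ do, and the multiples of $J'$ as those of $J$ do. If $rI\supsetneq sJ$, then $rx\in rI'\setminus sJ'$, so $rI'\supsetneq sJ'$. Symmetrically, $sJ\supsetneq rI$ implies $sJ'\supsetneq rI'$. Thus $(I',J')$ has the same pattern as $(I,J)$. Now divide by $x$ and take $t=y/x$.
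\end{proof}

\begin{lemma}\label{read}
Let $t\in K$, let $G\supseteq F\cup tF$ be a finite subset of $K$, and let $\fp,\fq$ be primes with $\fp+\fq\neq R$. Suppose that $\fp=\fq$ or $D_G(\fp)\neq D_G(\fq)$. Then the pattern of $(R_\fq,tR_\fp)$ can be computed from $t$, $D_G(\fp)$ and $D_G(\fq)$.
\end{lemma}

\begin{proof}
Inclusions between two multiples of the same ring are entries of its table. If the two tables are equal, then $\fp=\fq$ and we are done.

Otherwise one of $R_\fp,R_\fq$ properly contains the other. The larger ring has the larger table, so we know which it is. Call the two rings $W\subsetneq W'$, and let $r,s\in G$ be not both zero; this covers the remaining comparisons, because $0\notin F$. Then $rW\subseteq sW'$ if and only if $r\in sW'$, which is an entry of a table. Moreover $rW\neq sW'$, since a non-zero multiple $X$ of a subring of $K$ determines that subring as $(X:X)$. So $sW'\subseteq rW$ if and only if $r\notin sW'$.
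\end{proof}

\section{Preparatory lemmas}\label{prep}

From now on $R_\fm$ has dense value group for every maximal ideal $\fm$. When $\fm$ is understood we write $V=R_\fm$ and $\fn=\fm R_\fm$.

\begin{lemma}\label{dense}
\
\begin{enumerate}
\item There is no $x\in K^\times$ with $\fn=xV$.
\item If $Y\subsetneq X$ are $V$-submodules of $K$ and $X/Y$ is finite, then $X=xV$ and $Y=x\fn$ for some $x\in K^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ be the valuation of $V$. In (1), $v(x)$ would be the least positive element of a dense group. In (2), the set $v(X\setminus Y)$ is non-empty and convex. It is finite, since elements of $X\setminus Y$ with different values lie in different cosets of $Y$. By density it is a singleton $\{v(x)\}$, and then $X=xV$ and $Y=x\fn$.
\end{proof}

For $t\in K^\times$ put
\[P_1(\fm,t)=(V,\,t\fn),\qquad P_2(\fm,t)=(\fn,\,tV).\]

\begin{lemma}\label{finite}
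\
\begin{enumerate}
\item Let $J\subsetneq I$ be $V$-submodules of $K$ such that $\inv(I/J)\notin\{1,\infty\}^h$. Then $R/\fm$ is finite and, after multiplying $I$ and $J$ by a common element of $K^\times$, we have $(I,J)=P_\varepsilon(\fm,t)$ for some $\varepsilon\in\{1,2\}$ and $t\in K^\times$.
\item Let $(I,J)=P_\varepsilon(\fm,t)$ and $G=F\cup tF$. From $\varepsilon$, $t$ and $D_G(\fm)$ one can decide whether $J\subseteq I$ and, if so, compute $e_1,\dots,e_h\in\{0,1,\infty\}$ such that $\inv(I/J)=(|R/\fm|^{e_k})_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemmas \ref{terms} and \ref{dense}(2), two terms have values $xV$ and $x\fn$, and $xV/x\fn\cong R/\fm$ is finite. By Lemma \ref{dense}(1) these values are not $K^\times$-multiples of each other. So one of them is a $K^\times$-multiple of $I$ and the other is a $K^\times$-multiple of $J$.

(2) The values of terms have the form $rV$ or $r\fn$ with $r\in G\subseteq K^\times$. They compare as follows. If $rV=sV$, then $r\fn=s\fn\subsetneq rV=sV$. If $rV\subsetneq sV$, then
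\[r\fn\subsetneq rV\subsetneq s\fn\subsetneq sV,\]
where the middle inclusion is strict by Lemma \ref{dense}(1). So $D_G(\fm)$ gives the pattern, and when $J\subseteq I$, Lemma \ref{terms} gives terms with values $X_k\supseteq Y_k$. Put $e_k=0$ if $X_k=Y_k$. Put $e_k=1$ if the two terms present $X_k$ as $rV$ and $Y_k$ as $s\fn$ with $rV=sV$; then $X_k/Y_k\cong R/\fm$. In every other case $X_k/Y_k$ is infinite by Lemma \ref{dense}, and we put $e_k=\infty$.
\end{proof}

\begin{proposition}\label{list}
Suppose that $\DPR(R)$ and $\PP(R)$ are recursive. Given the pp-pairs $\phi_k/\psi_k$, one can recursively enumerate a set $E\subseteq(\N\cup\{\infty\})^h$ such that
\begin{enumerate}
\item every element of $E$ is $\inv(M)$ for some $R$-module $M$;
\item $\inv(U)\in E$ for every standard uniserial module $U$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $E$ consist of the outputs of the following two procedures, run in parallel. We check (1) as we describe them.

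\smallskip\noindent
{\bf Procedure A.} Run through all $t\in K$, all finite $G$ with $F\cup tF\subseteq G\subseteq K$, and all $D,D'\subseteq G^2$. Test whether there are primes $\fp,\fq$ with $\fp+\fq\neq R$, $D_G(\fp)=D$ and $D_G(\fq)=D'$. By Lemma \ref{tables} this takes finitely many questions about $\DPR(R)$, since $(a,b,c,d)\notin\DPR(R)$ says precisely that $\fp+\fq\neq R$ for some $\fp\in Z(a,b)$ and $\fq\in Z(c,d)$.

If such primes exist, we may suppose that $\fp=\fq$ in case $D=D'$. Lemma \ref{read} then computes the pattern of $(R_\fq,tR_\fp)$ from $t$, $D$ and $D'$. If this pattern has $tR_\fp\subseteq R_\fq$, use Lemma \ref{terms} to output the vector whose $k$th entry is $1$ if $|\phi_k/\psi_k(R_\fq/tR_\fp)|=1$, and $\infty$ otherwise. This is $\inv(M)$ for $M=(R_\fq/tR_\fp)^{(\aleph_0)}$.

\smallskip\noindent
{\bf Procedure B.} Run through all $\varepsilon\in\{1,2\}$, all $t\in K^\times$, and all $D\subseteq G^2$, where $G=F\cup tF$. For each, run through the sets $Z(a,b)$ which Lemma \ref{tables} provides for $D$, and through all $p,n$ with $(p,n,b,a)\in\PP(R)$.

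For such data there are maximal ideals $\fm_1,\dots,\fm_s$, all with $G$-table $D$, such that $\prod_i|R/\fm_i|=p^n$. Put $(I_i,J_i)=P_\varepsilon(\fm_i,t)$. The computation in Lemma \ref{finite}(2) uses only $\varepsilon$, $t$ and $D$, so its result is the same for every $i$. If it finds $J_i\subseteq I_i$, output $(p^{ne_k})_k$. This is $\inv(M)$ for $M=\bigoplus_iI_i/J_i$.

\smallskip
To prove (2), let $U=I/J$ be a standard uniserial module over $R_\fm$. Suppose first that $\inv(U)\in\{1,\infty\}^h$. Take $\fp,\fq,t$ from Lemma \ref{approx}. If $\fp=\fq$, let $G=F\cup tF$. Otherwise let $G=F\cup tF\cup\{z\}$, where $z$ lies in exactly one of the two primes; then $(1,z)$ lies in exactly one of their $G$-tables. In either case Procedure A, on reaching $t,G,D_G(\fp),D_G(\fq)$, computes the pattern of $(I,J)$ and so outputs $\inv(U)$.

Suppose now that $\inv(U)\notin\{1,\infty\}^h$. By Lemma \ref{finite}(1) we may take $(I,J)=P_\varepsilon(\fm,t)$, and $|R/\fm|=p^n$ for some prime number $p$ and $n\in\N$. Let $G=F\cup tF$. The ideal $\fm$ belongs to one of the sets $Z(a,b)$ provided for $D=D_G(\fm)$, and it witnesses that $(p,n,b,a)\in\PP(R)$. On reaching these data Procedure B outputs $\inv(U)$.
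\end{proof}

\section{The main theorem}\label{final}

\begin{theorem}\label{main}
Let $R$ be an effectively given Pr\"ufer domain such that $R_\fm$ has dense value group for every maximal ideal $\fm$. The following are equivalent:
\begin{enumerate}
\item $T_R$ is decidable;
\item $\DPR^\star(R)$ and $\PP^\star(R)$ are recursive;
\item $\DPR(R)$ and $\PP(R)$ are recursive.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{nec} gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is immediate.

Assume (3), and let $\sigma$ be a sentence. Since $T_R$ is recursively enumerable, Fact \ref{bm} lets us find, by searching through proofs, an equivalent Boolean combination of sentences $|\phi_k/\psi_k|\geq n_k$, for $1\leq k\leq h$, with normal pp-pairs. Whether a module $M$ satisfies $\sigma$ can then be read off from $\inv(M)$. Let $E$ be as in Proposition \ref{list}. We claim that $\sigma$ has a model if and only if some finite coordinatewise product of elements of $E$ satisfies this Boolean combination. The empty product $(1,\dots,1)$ is allowed.

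Each such product is $\inv(M)$ for some direct sum $M$, which proves one direction. For the other, suppose that $\sigma$ has a model. By Fact \ref{zie} it has a model $M$ which is a direct sum of standard uniserial modules. For each $k$ with $|\phi_k/\psi_k(M)|\geq n_k$, finitely many summands already witness this inequality. Let $M'$ be the sum of all the summands so chosen. Then $M'$ and $M$ satisfy the same sentences among the $|\phi_k/\psi_k|\geq n_k$, so $M'$ satisfies $\sigma$. By Proposition \ref{list}(2), $\inv(M')$ is a finite product of elements of $E$. This proves the claim.

It follows that the sentences true in some $R$-module form a recursively enumerable set. Applying this to negations, the complement of $T_R$ is recursively enumerable. So is $T_R$ itself, and therefore $T_R$ is decidable.
\end{proof}

\begin{remark}
Density is needed only at maximal ideals with finite residue field. Procedure B involves no other maximal ideals. If $R/\fm$ is infinite, then every non-zero $R_\fm$-module is infinite, so every standard uniserial module over $R_\fm$ has all its invariants in $\{1,\infty\}$ and is covered by Procedure A. The same proof therefore also gives the criterion of \cite{GLPT} and \cite{Gre23} for infinite residue fields, where $\PP^\star(R)$ is empty.
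\end{remark}

\end{document}
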